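\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\arms}{a_{\rm rms}}
\newcommand{\xta}{x_{\rm ta}}
\newcommand{\D}{\mathcal{D}}

\title{A Sharp Limit on the First-Order Spin of Primordial Black Holes for Arbitrary Power Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the initial Kerr parameter $a_*$ of primordial black holes formed during radiation domination from Gaussian perturbations with an arbitrary power spectrum. We use the first-order tidal torque model of earlier studies in the limit of large peak height $\nu$, but we drop the ellipsoidal approximation and keep the scale dependence of the velocity transfer function. The spin distribution can then be obtained exactly. We find in closed form the least upper bound on the root mean square of $a_*$ over all spectra with a given spectral parameter $\gamma$, for $\gamma\geq0.76$ at the horizon mass. The same two-line spectrum saturates the bounds on all even moments. At the horizon mass, the root mean square is at most $0.133/\nu^2$ for every spectrum that is non-decreasing up to a cutoff, and at most $0.313/\nu^2$ for every spectrum with $\gamma\geq0.8$. The latter limit is $5\times10^{-3}$ for $M=10^{17}$--$10^{23}$~g and $8\times10^{-3}$ for $M=1$--$100M_\odot$. A scale invariant spectrum gives $0.10/\nu^2$, about 15 times the upper limit previously reported for power laws.
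\end{abstract}

\section{Introduction}

Primordial black holes (PBHs) are candidates for the dark matter and for some of the binaries detected through gravitational waves~\cite{CarrRev}. In the standard scenario they form in the radiation era, when a rare peak of the density perturbation enters the horizon with an amplitude above a threshold~\cite{Carr75}. Their spin affects merger waveforms, Hawking emission and superradiance. Since the small-scale power spectrum is unknown, it is useful to know how large the initial spin can be when the shape of that spectrum is left free.

Most estimates use the tidal torque theory of Heavens and Peacock~\cite{HP}, which De Luca et al.~\cite{DeLuca} applied to PBHs. Harada et al.~\cite{Harada} evaluated the torque at turn around and found a root mean square (RMS) spin of order $10^{-3}$ for narrow spectra. Later work covered softer equations of state~\cite{Saito} and phase transitions~\cite{BD,Hao}. Mirbabayi, Gruzinov and Nore\~na~\cite{MGN} showed by symmetry that the spin is quadratic in the deviations from a spherical peak, with a kernel that vanishes for equal wavenumbers. Simulations of non-spherical collapse find no spin within their precision~\cite{Yoo}.

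The work closest to ours is that of Banerjee and Harada~\cite{BH}, who took $\mathcal P(k)\propto k^j$ with $j>0$ on $k_{\max}/r_k<k<k_{\max}$. They reported that the spin is largest for $j\lesssim0.1$ and $r_k\simeq3.5$. Their upper limits are $1\times10^{-4}$ for $M=10^{17}$--$10^{23}$~g and $1.7\times10^{-4}$ for $M=1$--$100M_\odot$.

That calculation covers one family of spectra and inherits three approximations. First, the density and velocity are Taylor expanded about the peak, although the collapsing region has $kr\simeq2$. Second, the correlation between the shape of the region and the velocity shear is taken from the dust case, where all modes grow at the same rate. Third, the spin distribution is represented by a fit.

Here we keep the physical model and remove these three approximations. We then maximize the spin over all power spectra at a fixed value of the usual spectral parameter $\gamma$. Our main result is the sharp limit~\eqref{main}. The expansion about a spherical peak follows the viewpoint of Ref.~\cite{MGN}, and spherical harmonics were used for the torque on protogalactic shells by Ryden~\cite{Ryden}. To our knowledge, the RMS formula~\eqref{rms}, the distribution~\eqref{cf} and the limits derived from them are new.

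Sec.~\ref{sec:def} specifies the model, and Sec.~\ref{sec:spec} derives the properties of a general spectrum that we need. The spin and its distribution are calculated in Sec.~\ref{sec:spin}. The limits are proved and evaluated in Sec.~\ref{sec:res}, and Sec.~\ref{sec:concl} discusses their scope.

\section{Basic Definitions}
\label{sec:def}

We set $c=1$ and write the superhorizon spatial metric as $a^2e^{2\zeta}\delta_{ij}$, so that $\zeta$ has the opposite sign to that of Refs.~\cite{Harada,BH}. The field $\zeta$ is Gaussian, homogeneous and isotropic, with dimensionless power spectrum $\mathcal P(k)$. In constant mean curvature slicing, the linear long-wavelength density contrast is
\begin{equation}
\delta=\tfrac23\eta^2\D,\qquad \D=-\nabla^2\zeta ,
\end{equation}
where $\eta$ is the conformal time.

In the conformal Newtonian gauge the potential is $\Phi_{\bf k}=-2\zeta_{\bf k}\,j_1(z)/z$, where $z=k\eta/\sqrt3$ and $j_\ell$ is a spherical Bessel function. The momentum constraint gives ${\bf v}=-\frac\eta2\nabla\partial_\eta(\eta\Phi)$, that is,
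\begin{equation}
{\bf v}=\frac\eta3\nabla\chi,\qquad \chi_{\bf k}=\tau(z)\zeta_{\bf k},
\end{equation}
with
\begin{equation}
\tau(z)=3\,\frac{(z^2-2)\sin z+2z\cos z}{z^3}=3\int_0^1t^2\cos(zt)\,dt .
\label{tau}
\end{equation}
The velocity transfer function of Ref.~\cite{Harada} is $T_{v_{\rm CN}}=k\eta\tau/2$.

The first-order model~\cite{DeLuca,Harada,BH} is defined as follows. Around a maximum of $\D$, the collapsing region $\Sigma$ is the connected region where $\D>f\D_{\rm pk}$ for a constant $f<1$. Let $V$ be its comoving volume, ${\bf x}_c$ its centroid and $\rho_b$ the background density. The black hole inherits the angular momentum and mass
\begin{equation}
{\bf S}=\tfrac43a^4\rho_b\int_\Sigma({\bf x}-{\bf x}_c)\times{\bf v}\,d^3x,\qquad M=a^3\rho_bV,
\label{model}
\end{equation}
evaluated at the turn around time $\eta_{\rm ta}$. In the ellipsoidal approximation the centroid coincides with the peak. For a general shape, using the centroid removes the orbital angular momentum. Since $Ga^2\rho_b=3/(8\pi\eta^2)$, the Kerr parameter is the length of
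\begin{equation}
{\bf a}_*=\frac{\bf S}{GM^2}=\frac{32\pi\eta_{\rm ta}^3}{27V^2}\int_\Sigma({\bf x}-{\bf x}_c)\times\nabla\chi\,d^3x .
\label{adef}
\end{equation}

\section{Arbitrary Power Spectrum}
\label{sec:spec}

\subsection{Spectral Moments}

The shape of the spectrum is described by the probability measure
\begin{equation}
d\mu=\sigma^{-2}k^4\mathcal P(k)\frac{dk}{k},\qquad \sigma^2=\int k^4\mathcal P(k)\frac{dk}{k}.
\end{equation}
Any window function is included in $\mathcal P$, and discrete lines are allowed. For functions of $k$, $\av{\cdot}$ denotes the average over $\mu$. We assume that $\av{k^{-2}}$ and all positive moments are finite, so that $\D$ and $\bf v$ are smooth fields. We define
\begin{equation}
k_c^2=\av{k^2},\qquad u=\frac{k^2}{k_c^2},\qquad \av u=1,\qquad \av{u^2}=\gamma^{-2}.
\end{equation}
In the usual notation~\cite{BBKS}, $k_c=\sigma_1/\sigma_0$ and $\gamma=\sigma_1^2/(\sigma_0\sigma_2)$.

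The power laws of Ref.~\cite{BH} belong to the larger class of spectra that are non-decreasing up to $k_{\max}$ and vanish above it. Every spectrum in this class has
\begin{equation}
\gamma^2\geq 8/9 .
\label{89}
\end{equation}
To see this, put $\kappa=k^2/k_{\max}^2$ and $m_n=\int_0^1\kappa^{n+1}\mathcal P\,d\kappa$, so that $\gamma^2=m_1^2/(m_0m_2)$. Integration by parts gives $(n+2)m_n=\int(1-\kappa^{n+2})\,d\mathcal P$, where the positive measure $d\mathcal P$ includes an atom $\mathcal P(0^+)$ at zero. Since $\kappa^2+\kappa^4\geq2\kappa^3$, we have $2m_0+4m_2\leq6m_1$, and hence $8m_0m_2\leq9m_1^2$. Equality holds for the scale invariant spectrum, $j=0$ and $r_k=\infty$.

\subsection{Density Profile}

A peak of height $\nu=\D_{\rm pk}/\sigma\gg1$ has the leading profile $\nu\sigma\psi(r)$, with $\psi=\av{j_0(kr)}$~\cite{BBKS}. We label the region $\Sigma$ by its radius $r$, so that $f=\psi(r)$. We also introduce
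\begin{equation}
y=k_cr,\qquad Y=\frac y\gamma,\qquad n(w)=\frac{3j_1(w)}{w},\qquad q(w)=\frac{15j_2(w)}{w^2}.
\end{equation}
Both $n$ and $q$ equal one at $w=0$. With $s=w^2$, their derivatives are
\begin{equation}
\frac{dn}{ds}=-\frac q{10},\qquad \frac{dq}{ds}=-\frac{15j_3(w)}{2w^3}.
\label{der}
\end{equation}
The first positive zeros of $j_1$, $j_2$ and $j_3$ are $4.49$, $5.76$ and $6.99$.

The slope of the profile at the boundary is
\begin{equation}
\psi'(r)=-\tfrac13k_c^2rN,\qquad N=\av{u\,n(kr)} .
\label{slope}
\end{equation}
For every spectrum it obeys
\begin{equation}
N\geq n(Y)>0\qquad (Y\leq4).
\label{Nbound}
\end{equation}
Indeed, $u\,d\mu$ is a probability measure under which $s=(kr)^2$ has mean $Y^2$. It therefore suffices to show that $n$, as a function of $s$, lies above its tangent at $Y^2$. For $w\leq6.5$ this follows from convexity, by Eq.~\eqref{der}. For $w\geq6.5$ the tangent, which is decreasing, is below $n(6)<-0.083$, whereas $|n(w)|\leq3\sqrt{1+w^2}/w^3<0.072$.

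Equation~\eqref{Nbound} also holds at every smaller radius. Thus $\psi$ decreases strictly out to $r$, and $\Sigma$ tends to a ball as $\nu\to\infty$.

\subsection{Threshold and Mass}

We write the peak amplitude as $\D_{\rm pk}=\nu\sigma=\zeta_ck_c^2$. The compaction criterion of Refs.~\cite{Harada,BH} gives $\zeta_c=12/25$, which we use for numerical values.

As in those papers, $M_H$ is the horizon mass at $\eta=\sqrt6/k_c$. Using $a^3\rho_b\propto1/\eta$ in Eq.~\eqref{model}, we find
\begin{equation}
y=\left(6\xta\frac M{M_H}\right)^{1/3},\qquad \xta=k_c\eta_{\rm ta}.
\label{mass}
\end{equation}

\section{Calculation of Spin}
\label{sec:spin}

\subsection{Turn Around Point}

References~\cite{Saito,BH} place the turn around at the first extremum of the velocity. For the mode $k_c$ this gives $\xta=1.95$, and then $y=2.270$ at $M=M_H$. We use this value for numerical results and leave $\xta$ free in the derivations. From now on $z=\xta\sqrt{u/3}$, and we set $Z=\xta/(\sqrt3\gamma)$.

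We need two properties of the transfer function. The first holds for all $z$, including modes that have oscillated many times:
\begin{equation}
\left|\tau(z)-\tau(Z)\frac{z^2}{Z^2}\right|\leq\left|1-\frac{z^2}{Z^2}\right|\qquad(Z\leq2).
\label{taubound}
\end{equation}
To prove it, put $h_\pm=(1\pm\tau)/z^2$. The square of the right side minus the square of the left side equals
\[
z^4[h_+(z)-h_+(Z)]\,[h_-(z)-h_-(Z)] .
\]
By the integral in Eq.~\eqref{tau}, both $h_\pm$ decrease on $(0,\pi]$, and $h_\pm\leq2/\pi^2<0.21$ for $z\geq\pi$. Since $\tau(2)=0.058$, we also have $h_\pm(Z)\geq h_\pm(2)>0.23$. Both brackets therefore have the sign of $Z-z$, which proves Eq.~\eqref{taubound}.

The second property concerns
\begin{equation}
W_{12}=\frac{\tau_1u_2-\tau_2u_1}{u_2-u_1}=1-z_1^2z_2^2\,\frac{h_-(z_1)-h_-(z_2)}{z_2^2-z_1^2},
\end{equation}
where the subscripts label two wavenumbers. The alternating series $h_-=3/10-z^2/56+z^4/2160-\cdots$ gives $0\leq-dh_-/d(z^2)\leq1/56$ for $z\leq2$. Hence
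\begin{equation}
1-\frac{z_1^2z_2^2}{56}\leq W_{12}\leq1\qquad(z_1,z_2\leq2).
\label{W}
\end{equation}

\subsection{Multipole Expansion and RMS Spin}

We take $\nu\to\infty$ at fixed $\mu$, $\zeta_c$, $\xta$ and $y$. All statistical statements below refer to the leading term of ${\bf a}_*$ in this limit, and $\arms$ denotes its RMS.

Place the peak at the origin. Conditioning on $\D(0)=\nu\sigma$ and $\nabla\D(0)=0$ gives $\D=\nu\sigma\psi+\tilde\D$ and $\chi=\bar\chi+\tilde\chi$. Here $\bar\chi$ is spherical, and the Gaussian residuals $\tilde\D$ and $\tilde\chi$ are $O(\nu^{-1})$. The conditioning variables are a scalar and a vector, so by isotropy they do not affect multipoles with $\ell\geq2$. Counting maxima adds the weight $|\det\partial_i\partial_j\D|$ on negative definite Hessians~\cite{BBKS}. The Hessian is $-\zeta_ck_c^4\delta_{ij}/3+O(\nu^{-1})$, so this weight is constant at leading order.

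The boundary of $\Sigma$ in the direction $\hat{\bf n}$ lies at radius $r+\xi$, where
\begin{equation}
\xi(\hat{\bf n})=\frac{\tilde\D(r\hat{\bf n})}{\nu\sigma|\psi'(r)|}+O(\nu^{-2}).
\end{equation}
The operator ${\bf L}={\bf x}\times\nabla$ annihilates $\bar\chi$, and ${\bf L}\tilde\chi$ integrates to zero over every sphere about the origin. Only the layer between $r$ and $r+\xi$ contributes, and
\begin{equation}
\int_\Sigma{\bf x}\times\nabla\chi\,d^3x=r^2\oint\xi\,{\bf L}\tilde\chi\,d\Omega+O(\nu^{-3}).
\label{layer}
\end{equation}
The right side is diagonal in $\ell$ and has no monopole term.

Let ${\bf d}_\xi\cdot\hat{\bf n}$ and ${\bf d}_\chi\cdot\hat{\bf n}$ be the dipoles of $\xi$ and $\tilde\chi$ on the sphere. Up to $O(\nu^{-2})$,
\[
{\bf x}_c={\bf d}_\xi,\qquad \int_\Sigma\nabla\chi\,d^3x=\frac{4\pi r^2}{3}\left[{\bf d}_\chi+\bar\chi'(r)\,{\bf d}_\xi\right].
\]
Their cross product is $(4\pi r^2/3)\,{\bf d}_\xi\times{\bf d}_\chi$, which is exactly the $\ell=1$ term of Eq.~\eqref{layer}. The dipole thus cancels in Eq.~\eqref{adef}. Using Eq.~\eqref{slope}, we are left with
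\begin{equation}
{\bf a}_*=B\sum_{\ell\geq2}\oint\D_\ell\,{\bf L}\chi_\ell\,d\Omega,\qquad B=\frac{2\eta_{\rm ta}^3}{\pi\nu\sigma k_c^2r^5N},
\label{avec}
\end{equation}
where $\D_\ell$ and $\chi_\ell$ are the multipoles of the unconditioned fields at radius $r$.

In a real orthonormal basis of harmonics, the pairs $(\D_{\ell m},\chi_{\ell m})$ are independent and Gaussian. The plane wave expansion gives their covariance matrix,
\begin{equation}
C_\ell=4\pi\sigma^2\left\langle j_\ell^2(kr)\begin{pmatrix}1&\tau/k^2\\ \tau/k^2&\tau^2/k^4\end{pmatrix}\right\rangle .
\end{equation}
Since $L_3=\partial_\phi$, the third component of each integral in Eq.~\eqref{avec} is
\[
\sum_{m=1}^\ell m\,(\D^{\cos}_{\ell m}\chi^{\sin}_{\ell m}-\D^{\sin}_{\ell m}\chi^{\cos}_{\ell m}).
\]
This is unchanged if a multiple of $\D_\ell$ is subtracted from $\chi_\ell$, so we may keep only the part of $\chi_\ell$ that is independent of $\D_\ell$. The product of the two variances is then $\det C_\ell$, and
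\begin{equation}
a_{*3}=\sum_{\ell\geq2}\sum_{m=1}^\ell m\,b_\ell X_{\ell m},\qquad b_\ell=B\sqrt{\det C_\ell}.
\label{laplace}
\end{equation}
The $X_{\ell m}$ are independent copies of $g_1g_2-g_3g_4$, where the $g_i$ are independent standard normal variables. By isotropy,
\begin{equation}
\arms^2=6\sum_{\ell,m}m^2b_\ell^2=B^2\sum_{\ell\geq2}\ell(\ell+1)(2\ell+1)\det C_\ell .
\label{var}
\end{equation}

To put this in a useful form, define for $\ell\geq2$
\begin{equation}
p_\ell(w)=\frac{15}8(2\ell+1)\frac{(\ell+2)!}{(\ell-2)!}\frac{j_\ell^2(w)}{w^4},\qquad
c_\ell=\frac{480}{(2\ell+1)\ell(\ell+1)(\ell-1)^2(\ell+2)^2}.
\end{equation}
Then $p_2=q^2$, $c_2=1$, and $c_\ell\leq2/35$ for $\ell\geq3$. The $p_\ell$ obey the sum rule
\begin{equation}
\sum_{\ell\geq2}p_\ell(w)=1 .
\label{sumrule}
\end{equation}
It follows by applying $(1-t^2)\partial_t^2$ to $e^{iwt}=\sum(2\ell+1)i^\ell j_\ell(w)P_\ell(t)$ and integrating the squared modulus over $-1\leq t\leq1$.

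Substituting these definitions in Eq.~\eqref{var}, we obtain the RMS spin for an arbitrary spectrum:
\begin{equation}
\arms=\frac{A_0}{\nu^2}\,\frac\Xi N,\qquad A_0=\frac{8\sqrt{30}}{225}\,\frac{\zeta_c\xta^3}{y},
\label{rms}
\end{equation}
where, with $p_\ell=p_\ell(kr)$,
\begin{align}
\Xi^2&=\sum_{\ell\geq2}c_\ell\left[\av{p_\ell u^2}\av{p_\ell\tau^2}-\av{p_\ell u\tau}^2\right]\label{gram}\\
&=\frac12\iint d\mu_1d\mu_2\,(u_1-u_2)^2\,W_{12}^2\sum_{\ell\geq2}c_\ell\,p_\ell(k_1r)\,p_\ell(k_2r).\label{double}
\end{align}
For $\zeta_c=12/25$ and $\xta=1.95$, the prefactor is $A_0=0.3053\,(M/M_H)^{-1/3}$.

The ellipsoidal approximation amounts to setting $p_2=N=1$ and dropping $\ell\geq3$. It becomes exact as $y\to0$. If we also treat $\tau$ as a constant, then $\Xi=|\tau|\sqrt{1-\gamma^2}/\gamma$. With $y^2=6(1-f)$, $\sigma_H=4\zeta_c/\nu$ and $\gamma\simeq1$, Eq.~\eqref{rms} then reproduces Eq.~(23) of Ref.~\cite{Harada}, with $5.19$ in place of the coefficient $5.96$. This difference comes from the fit, as shown below.

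Treating $\tau$ as a constant is inaccurate even for a narrow spectrum, because the spin itself arises from the spread in $k$. By Eq.~\eqref{double}, the correct factor in that limit is $W=\tau-\frac z2\,d\tau/dz$. At $\xta=1.95$ we have $W=0.97$, whereas $\tau=0.65$.

\subsection{Spin Distribution}

Each $X_{\ell m}$ has characteristic function $1/(1+t^2)$. Equation~\eqref{laplace} and isotropy therefore determine the full distribution:
\begin{equation}
\mathbb E\,e^{i{\bf t}\cdot{\bf a}_*}=\prod_{\ell\geq2}\prod_{m=1}^\ell\frac1{1+m^2b_\ell^2t^2},\qquad t=|{\bf t}|.
\label{cf}
\end{equation}

Suppose that only the quadrupole contributes, so that $b_2=b\equiv\arms/\sqrt{30}$. Partial fractions give the density of one component, $P_3(a)=(2e^{-|a|/2b}-e^{-|a|/b})/(6b)$. The length of an isotropic vector has density $-2aP_3'(a)$, so
\begin{equation}
P(a_*)=\frac{a_*}{3b^2}\left(e^{-a_*/2b}-e^{-a_*/b}\right).
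\label{quad}
\end{equation}

In particular, this is the exact form of the high-peak distribution that has been represented by fits since Ref.~\cite{HP}. The normalized spin $h$ used in Refs.~\cite{Harada,Saito} satisfies $(1-\gamma^2)h^2=\sum_{i<j}(\lambda_i-\lambda_j)^2\tilde v_{ij}^2$. Here the normalized Hessian eigenvalues have $\mathbb E\sum_{i<j}(\lambda_i-\lambda_j)^2=2$, and the shears $\tilde v_{ij}$ are independent of them with variance $(1-\gamma^2)/15$. Thus $\mathbb E h^2=2/15$ and
\begin{equation}
P(h)=75h\left(e^{-15h/2}-e^{-15h}\right).
\end{equation}
At small $h$ this is $562.5h^2$, in agreement with the prefactor $563h^2$ of the fit quoted in Ref.~\cite{Saito}. The RMS of $h$ is $0.365$ rather than the quoted $0.419$, which turns $5.96$ into $5.19$.

\section{Results}
\label{sec:res}

\subsection{Upper Limit for All Spectra}

Our main result is the following. \emph{Let $Y=y/\gamma\leq3$ and $Z=\xta/(\sqrt3\gamma)\leq2$. Then every spectrum with parameter $\gamma$ satisfies}
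\begin{equation}
\boxed{\;\arms\leq\frac{A_0}{\nu^2}\,\frac{\sqrt{1-\gamma^2}}{\gamma}\,\frac{5j_2(Y)}{Yj_1(Y)}\;}
\label{main}
\end{equation}
\emph{and the right side is the supremum over these spectra.} For $\xta=1.95$ and $M\leq M_H$, both conditions hold whenever $\gamma\geq0.76$. This includes the range $\gamma\gtrsim0.8$ usually assumed for PBHs~\cite{Harada}. No bound on the support of the spectrum is required.

The proof has three steps. A subscript $0$ on a function of $w$ denotes its value at $w=Y$, so the last factor in Eq.~\eqref{main} is $q_0/n_0$. We use the Tur\'an inequality $j_2^2\geq j_1j_3$, which holds for all real arguments~\cite{Szasz}.

\paragraph{Step 1: the quadrupole of the boundary.}
We show that
\begin{equation}
\av{p_2u^2}\leq\frac{q_0^2}{\gamma^2}\,\frac{N^2}{n_0^2}.
\label{step1}
\end{equation}
Put $F=sq^2$ and $\Lambda=F-2F_0n/n_0$. By Eq.~\eqref{der},
\[
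\frac{d\Lambda}{ds}=q\,(Q+K),\qquad Q=q-\frac{15j_3}{w},\qquad K=\frac{Y^2q_0^2}{5n_0}=\frac{15j_2^2(Y)}{Yj_1(Y)} .
\]
The Tur\'an inequality gives $Q_0+K\geq q_0>0$, so the slope at $w=Y$ is at least $q_0^2$. We compare the slope elsewhere with this value.

\emph{For $w\leq3$.} The standard integral for $j_2$ gives
\[
Q=\frac{d(wq)}{dw}=\frac{15}2\int_0^1t^2(1-t^2)\cos(wt)\,dt .
\]
Hence $Q$ decreases on $[0,3]$, and $|Q|\leq1$ for all $w$.

\emph{For $3\leq w\leq5.5$.} By its product expansion, $j_3/w$ is log-concave in $s$ below its first positive zero. Its minimum on an interval there is thus at an endpoint. The values of $15j_3/w$ at $w=3$, $4.5$ and $5.5$ are $0.760$, $0.806$ and $0.527$. The function $q$ is positive and decreasing on $[0,5.5]$, with $q(3)=0.498$ and $q(4.5)=0.160$. It follows that $Q\leq Q(3)\simeq-0.26$ on $[3,4.5]$, and $Q<-0.36$ on $[4.5,5.5]$.

Together these show that $q\geq q_0$ and $Q\geq Q_0$ for $w\leq Y$, while $0<q\leq q_0$ and $Q\leq Q_0$ for $Y\leq w\leq5.5$. The slope is therefore at least its value at $Y$ in the first range, and at most that value in the second.

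\emph{For $w\geq5.5$.} The explicit form of $j_2$ gives $|q|\leq15w^{-3}\sqrt{1+3w^{-2}+9w^{-4}}<0.095$. Using $q_0\geq q(3)$ and $n_0\geq n(3)>0.345$, we find
\[
\left|\frac{d\Lambda}{ds}\right|\leq0.095\left(\frac1{q_0^2}+\frac{Y^2}{5n_0}\right)q_0^2<0.89\,q_0^2 ,
\]
which is again below the slope at $Y$.

Thus $\Lambda$ lies below its tangent at $s=Y^2$ for all $s\geq0$. Averaging with $u\,d\mu$ gives $\av{u\Lambda}\leq\Lambda_0=-F_0$. Therefore
\[
y^2\av{p_2u^2}=\av{uF}\leq F_0\left(\frac{2N}{n_0}-1\right)\leq F_0\frac{N^2}{n_0^2},
\]
which is Eq.~\eqref{step1}.

\paragraph{Step 2: the sum over multipoles.}
For $\ell\geq3$ we have $c_\ell\av{p_\ell u^2}\leq2/(35\gamma^2)$. This is also below the right side of Eq.~\eqref{step1}, because $q_0^2>0.24$ and $N\geq n_0$ by Eq.~\eqref{Nbound}.

Each bracket in Eq.~\eqref{gram} is unchanged when $\tau$ is replaced by $\hat\tau=\tau-\tau(Z)\gamma^2u$. It is therefore at most $\av{p_\ell u^2}\av{p_\ell\hat\tau^2}$. Since $\gamma^2u=z^2/Z^2$, the sum rule~\eqref{sumrule} and Eq.~\eqref{taubound} give
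\[
\sum_{\ell\geq2}\av{p_\ell\hat\tau^2}=\av{\hat\tau^2}\leq\av{(1-\gamma^2u)^2}=1-\gamma^2 .
\]
Consequently
\[
\Xi^2\leq(1-\gamma^2)\max_{\ell\geq2}c_\ell\av{p_\ell u^2}\leq\frac{1-\gamma^2}{\gamma^2}\,\frac{q_0^2}{n_0^2}N^2 .
\]
With Eq.~\eqref{rms}, this proves the inequality~\eqref{main}.

\paragraph{Step 3: sharpness.}
For $\gamma=1$ both sides vanish. For $\gamma<1$, take two lines at $u=\epsilon$ and $u=(\gamma^{-2}-\epsilon)/(1-\epsilon)$, with weights fixed by $\av u=1$. This spectrum has $\av{u^2}=\gamma^{-2}$ for every $0<\epsilon<1$. As $\epsilon\to0$ the weights tend to $1-\gamma^2$ and $\gamma^2$. Since $\tau(0)=1$ and $p_\ell(0)=\delta_{\ell2}$, Eqs.~\eqref{slope} and~\eqref{double} give
\[
N\to n_0,\qquad \Xi^2\to\frac{1-\gamma^2}{\gamma^2}\,q_0^2 .
\]
The limit~\eqref{main} is thus approached arbitrarily closely, which completes the proof.

\medskip
In the extremal spectrum, one scale sets the shape of the region and a much longer one supplies an independent tidal field.

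The limit decreases with $\gamma$, because $d(q/n)/ds=45(j_2^2-j_1j_3)/(2w^4n^2)\geq0$. For $\zeta_c=12/25$, $\xta=1.95$ and $M=M_H$, the ratio $q_0/n_0$ is $1.225$ at $\gamma^2=8/9$ and $1.365$ at $\gamma=0.8$. Using Eq.~\eqref{89}, we obtain
\begin{align}
\arms&\leq0.133\,\nu^{-2}&&\text{if $\mathcal P$ is non-decreasing up to a cutoff},\label{lim1}\\
\arms&\leq0.313\,\nu^{-2}&&\text{if $\gamma\geq0.8$}.\label{lim2}
\end{align}

\subsection{Higher Moments and the Tail}

The result extends from the RMS to the distribution. By Eq.~\eqref{var}, the numbers $m^2b_\ell^2$ sum to $5b^2$, where again $b=\arms/\sqrt{30}$. None of them exceeds $4b^2$, since $\ell^2\leq\frac45\sum_{m=1}^\ell m^2$ for $\ell\geq2$. They are therefore majorized by the pair $(4b^2,b^2)$, and
\[
\sum_{\ell,m}(mb_\ell)^{2i}\leq(4^i+1)\,b^{2i}\qquad(i=1,2,\dots).
\]
Continuing Eq.~\eqref{cf} to imaginary $t$ and expanding its logarithm, we find
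\begin{equation}
\mathbb E\,\frac{\sinh ta_*}{ta_*}\leq\frac1{(1-4b^2t^2)(1-b^2t^2)}\qquad(0<2bt<1),
\label{mgf}
\end{equation}
and the inequality holds separately for each Taylor coefficient.

At fixed RMS, the quadrupole law~\eqref{quad} thus has the largest even moments. The extremal spectrum of Step 3 has this law and also the largest RMS. Under the conditions of Eq.~\eqref{main}, it therefore maximizes all even moments of $a_*$ simultaneously.

For the tail, take $\alpha>2$ and $bt=1/2-1/\alpha$. The right side of Eq.~\eqref{mgf} is then at most $\alpha^2/[3(\alpha-1)]$. We apply Markov's inequality and use $\theta/\sinh\theta\leq(1+2\theta)e^{-\theta}$ at $\theta=\alpha/2-1$. This gives, for any spectrum,
\begin{equation}
{\rm Prob}\left(a_*>\frac{\alpha\,\arms}{\sqrt{30}}\right)\leq\frac e3\,\alpha^2e^{-\alpha/2}.
\end{equation}
Equation~\eqref{quad} shows that the exponent is optimal. For example, fewer than one peak in a thousand has $a_*>5\arms$.

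\subsection{Scale Invariant Spectrum}

Let $\mathcal P$ be constant for $k<k_{\max}$. Then $d\mu=2\kappa\,d\kappa$ on $[0,1]$ and $u=3\kappa/2$. At $M=M_H$ we have $(kr)^2=7.7306\,\kappa$ and $z^2=1.9013\,\kappa$. Put $I_i=\av{\kappa^iq^2}$. Integrating the power series of $n$ and $q^2$ term by term gives
\[
N=0.53408,\qquad (I_0,I_1,I_2,I_3)=(0.48060,\ 0.28635,\ 0.20054,\ 0.15323).
\]

For a lower bound on $\Xi$, we keep only $\ell=2$ in Eq.~\eqref{double}. Jensen's inequality and Eq.~\eqref{W} then give
\begin{equation}
\Xi\geq\frac32\sqrt{I_0I_2-I_1^2}\left[1-\frac{1.9013^2}{56}\,\frac{I_1I_3-I_2^2}{I_0I_2-I_1^2}\right]>0.176 .
\label{lower}
\end{equation}
For an upper bound, we use $W_{12}\leq1$ and bound the sum over $\ell\geq3$ by $\frac2{35}[1-p_2(k_1r)][1-p_2(k_2r)]$. With $J_i=\av{\kappa^i}-I_i$, this gives
\[
\Xi\leq\frac32\left[I_0I_2-I_1^2+\frac2{35}(J_0J_2-J_1^2)\right]^{1/2}<0.184 .
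\]
Hence
\begin{equation}
0.100\,\nu^{-2}<\arms<0.106\,\nu^{-2}.
\label{flat}
\end{equation}
The scale invariant spectrum thus reaches three quarters of the limit~\eqref{lim1}.

We can also test the preferred width $r_k\simeq3.5$ within the ellipsoidal approximation used in Ref.~\cite{BH}. There $N=1$ and $I_i=\av{\kappa^i}$, and the first inequality in Eq.~\eqref{lower} gives $\Xi>0.346$ for $r_k=\infty$. On the other hand, Eq.~\eqref{main} at $y\to0$ gives $\Xi\leq\sqrt{\gamma^{-2}-1}$. For $j=0$,
\[
\gamma^{-2}=\frac98\,\frac{(1-r_k^{-4})(1-r_k^{-8})}{(1-r_k^{-6})^2},
\]
so $\Xi<0.345$ at $r_k=3.5$. That width is therefore not the maximum. In this approximation the spectrum with $r_k=\infty$ comes within $2\%$ of the bound $\Xi\leq1/\sqrt8$, which holds for all non-decreasing spectra.

\subsection{Dependence on Mass and Abundance}

To compare with Ref.~\cite{BH}, we fix $\nu$ from the same Press--Schechter relations,
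\begin{equation}
\beta_0=\sqrt{\frac2\pi}\,\frac{e^{-\nu^2/2}}\nu,\qquad f_{\rm PBH}=10^{18}\frac{\beta_0}{\Omega_{\rm CDM}}\left(\frac M{10^{15}\,{\rm g}}\right)^{-1/2},
\end{equation}
with $\Omega_{\rm CDM}=0.26$. Table~\ref{tab} lists the results. We omit the case $M=10^{50}$~g with $f_{\rm PBH}=1$, for which these relations give $\nu\simeq1.8$ and a high-peak expansion does not apply.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\hline
$M$ & $f_{\rm PBH}$ & $\nu^2$ & Limit of & Scale & Non-decreasing & $\gamma\geq0.8$\\
 & & & Ref.~\cite{BH} & invariant & Eq.~\eqref{lim1} & Eq.~\eqref{lim2}\\
\hline
$10^{17}$ g & 1 & 76.2 & 0.1 & 1.3--1.4 & 1.8 & 4.2\\
$10^{23}$ g & 1 & 62.6 & 0.1 & 1.6--1.7 & 2.2 & 5.0\\
$M_\odot$ & 0.1 & 43.8 & 0.17 & 2.3--2.4 & 3.1 & 7.2\\
$100M_\odot$ & 0.1 & 39.3 & 0.17 & 2.5--2.7 & 3.4 & 8.0\\
\hline
\end{tabular}
\caption{RMS spin in units of $10^{-3}$ for $M=M_H$. The last two columns are upper limits.}
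\label{tab}
\end{table}

The scale invariant spectrum is the limit $j\to0$, $r_k\to\infty$ of the family studied in Ref.~\cite{BH}. Its spin is about 15 times the upper limit reported there. We have not reconstructed the figures of that paper, but we note one discrepancy of similar size. Equation~(2.6) of its arXiv version gives $T_{v_{\rm CN}}$ with the prefactor $\sqrt3/8$. Equation~\eqref{tau} gives $3\sqrt3/2$, which is 12 times larger and reproduces the value $T_{v_{\rm CN}}=0.622$ at $k\eta=2.14$ used in Ref.~\cite{Harada}.

Finally, we estimate the error of the high-peak limit, using the ellipsoidal approximation at fixed $f$. Let $e_i$ be the elementary symmetric polynomials of the eigenvalues $\lambda_i$. After averaging over the shear, $a_*^2$ depends on the eigenvalues as $(e_2^2-3e_1e_3)/e_3$, and peaks carry the weight $e_3$. Dropping the condition $\lambda_i>0$ causes an exponentially small error. The average over the trace-free Hessian then turns $e_2^2-3e_1e_3$ into $(e_1^2+7/5)/9$ and $e_3$ into $(e_1^3-3e_1)/27$. The trace $e_1$ is Gaussian with mean $\gamma\nu$ and variance $1-\gamma^2$, so the leading result for $\arms^2$ is multiplied by
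\[
\frac{\gamma^2\nu^2+12/5-\gamma^2}{\gamma^2(\nu^2-3)} .
\]
This changes the RMS by less than $8\%$ for the parameters of Table~\ref{tab}. For the full multipole calculation it indicates the size of the correction but does not bound it.

\section{Summary and Conclusion}
\label{sec:concl}

We have solved the first-order tidal torque model of PBH spin in the high-peak limit for an arbitrary power spectrum. The solution includes all multipoles of the collapsing region and the full linear transfer function. Equations~\eqref{rms} and~\eqref{cf} give the RMS and the distribution of the spin.

From them we derived the least upper bound~\eqref{main}, which depends on the shape of the spectrum only through $\gamma$. A spectrum with two widely separated lines saturates it, and also maximizes every higher even moment. For horizon-mass PBHs with $\gamma\geq0.8$, the RMS is at most $5\times10^{-3}$ in the asteroid mass range and $8\times10^{-3}$ in the stellar mass range. These values replace the limits of order $10^{-4}$ reported for power laws, which the scale invariant spectrum already exceeds. They also support, for general spectra, the expectation~\cite{Harada,HaradaRev} that the first-order spin stays of order $10^{-3}$.

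The results concern the model of Sec.~\ref{sec:def}. Like earlier work in that model, we assume Gaussian statistics, extrapolate the linear Newtonian gauge velocity to turn around, and take the mass and angular momentum to be conserved afterwards. The threshold $\zeta_c$ and the time $\xta$ are inputs, which we hold fixed when comparing spectra. They appear explicitly in Eq.~\eqref{main}, so better values can be inserted. Nonlinear terms in the fluid and gravitational dynamics can contribute at the same order $\nu^{-2}$~\cite{Harada,MGN}, and our limit does not cover them. Including them requires evolving the non-spherical modes on a nonlinear collapsing background, and the two-line spectrum would be a natural test case for such a calculation.

\end{document}
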